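\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\entropy}{\mathcal{S}}
\newcommand{\Comp}{\mathrm{Comp}}

\title{The Thermodynamic Complexity of Batcher's Network, by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A comparator forgets the order in which its two inputs arrived, and the second law of thermodynamics requires it to release heat for doing so. Condon, Doty, Kornerup, Soloveichik, and Wolpert recently proved that Batcher's odd-even mergesort, run on $n$ distinct keys in random order, has entropy production $\Theta(n\log^2 n)$ even when every gate is tuned to its own input distribution. Here we give a short proof of this theorem. We encode the input to a merge as a random walk and reflect the walk between its first and last visits to one level. This pairs up equally likely inputs so that nearly all the gates of a layer see the same two keys in opposite orders. The proof also yields the sharp leading constant: the optimal heat and entropy production are both $\frac18 n\log_2^2 n\pm O(n\log n)$. Finally, we give a short proof of the same authors' $\Theta(n)$ bound for binary inputs.
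\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Landauer~\cite{Lan61} it has been understood that discarding information has a price in heat. Sorting is a natural place to study this price. Sorting $n$ distinct keys in random order discards $\log n!=\Theta(n\log n)$ bits, so any device for the task releases at least that much heat. A sorting network can be forced to release more. Each of its gates sees only two keys, and must pay to erase their order even when that order could be deduced from the other wires. The excess is the network's \emph{entropy production}.

\subsection{Prior work on thermodynamics of circuits and on odd-even merging}

Building on Wolpert and Kolchinsky~\cite{WK20}, Condon, Doty, Kornerup, Soloveichik, and Wolpert~\cite{CDKSW26} introduced a model in which each gate carries a \emph{heat function}. Their most involved result~\cite[Section 5.2.2]{CDKSW26} is that Batcher's odd-even mergesort~\cite{Bat68} releases $\Omega(n\log^2 n)$ expected heat on random distinct keys, whichever valid heat functions are used. This is the theorem we reprove.

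Their proof, the only earlier one we know of, studies one gate at a time. It locates the keys that can reach the gate and restricts attention to gates near the middle of the network. It then shows that the two orders of each possible input pair have probabilities within a constant factor of each other. This step partitions the inputs into classes of hypergeometric size, and compares the classes using the location of the mode and a telescoping product. Our starting point is an observation from that proof: shifting the positions of keys in the two sorted lists by $d$ can reverse the inputs of a gate whose wires are $d$ apart.

Lattice paths are a classical tool for odd-even merging. Knuth~\cite[Section 5.2.2]{Knu98} explains Batcher's method as a sequence of foldings of a path. Sedgewick~\cite{Sed78} and Flajolet and Ramshaw~\cite{FR80} use paths to analyze the average number of exchanges. R\"ub~\cite{Rub95,Rub97} bounds the running time of the merge by the largest rank difference between the two lists, an idea we use in Section~\ref{sec:predictable}. Counting exchanges does not by itself bound heat, since a gate that always exchanges its inputs need release none. The reflection principle for walks is also classical~\cite[Chapter III]{Fel68}.

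\subsection{Our results}

\paragraph{A short proof of the lower bound.}
Section~\ref{sec:main} proves the theorem of~\cite{CDKSW26} in full, with the explicit lower bound $\frac18n\log^2n-14n\log n$ on the heat (Theorem~\ref{thm:main} and Corollary~\ref{cor:ep}). The new ingredient is an involution on inputs that reverses most gates of a layer at once. Paired inputs are exactly equally likely, so there are no ratios of probabilities to estimate. Since we treat a whole layer, we never need to know which keys reach which gate. Nor do we need a formula for optimal heat functions, or a separate reduction to handle general key sets.

\paragraph{The leading constant and binary inputs.}
Section~\ref{sec:predictable} is not needed for that proof. It shows that the constant $\frac18$ is optimal (Theorem~\ref{thm:sharp}). The same lemma gives a short proof of the $\Theta(n)$ bound of~\cite{CDKSW26} for sorting bits (Theorem~\ref{thm:bits}). We do not revisit the results of~\cite{CDKSW26} on other circuits or on computational hardness.

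\section{Preliminaries}

Logarithms are base $2$, $\entropy$ is Shannon entropy, and $[m]=\{1,\dots,m\}$. Heat is measured in bits. As in~\cite{CDKSW26}, the number $n\ge2$ of inputs is a power of two, and keys come from a finite ordered set $D$.

\subsection{The model}

A comparator $(i,j)$ with $i<j$ applies the map $\Comp(x,y)=(\min(x,y),\max(x,y))$ to the keys on wires $i$ and $j$.

\begin{definition}[\cite{CDKSW26}]
A \emph{heat function} for a comparator is a map $Q:D^2\to[0,\infty]$, giving the heat released on each input. It is \emph{valid} if every random variable $X$ on $D^2$ satisfies
\[
\E[Q(X)]\ \ge\ \entropy(X)-\entropy(\Comp(X))\ =\ \entropy(X\mid\Comp(X)).
\]
Each gate of a network has its own valid heat function. The \emph{circuit entropy production} $\EP$ is the expected total heat, minus the drop in entropy from the network's input to its output.
\end{definition}

The constant function $Q=1$ is valid, because each output has at most two preimages. Taking $X$ uniform on $\{(x,y),(y,x)\}$ shows that every valid $Q$ satisfies
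\begin{equation}\label{eq:pair}
Q(x,y)+Q(y,x)\ge 2\qquad\text{for all }x\ne y.
\end{equation}
This is all the thermodynamics that the lower bound uses.

\subsection{Batcher's odd-even mergesort network}

The network recursively sorts each half of its input and then merges the halves. Thus for each $m=2,4,\dots,n$ it contains $n/m$ merges of size $m$, acting on disjoint blocks of wires. Number the wires of one merge $0,\dots,m-1$. It has $\log m$ layers, which we name by their gaps $d=m/2,m/4,\dots,1$, in order of execution.
\begin{itemize}
\item Layer $m/2$ consists of the gates $(i,i+m/2)$ with $0\le i<m/2$.
\item Layer $d\le m/4$ consists of the gates $(i,i+d)$ with $\lfloor i/d\rfloor$ odd and $i+d<m$. These gates are disjoint, and they touch every wire except the first $d$ and the last $d$.
\end{itemize}
We need only the invariant that makes the merge correct. Its standard proof is in Appendix~\ref{sec:basic}.

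\begin{proposition}[\cite{Bat68}]\label{prop:batcher}
Suppose both halves of the input to a merge are sorted. After layer $d$, the wires in each residue class modulo $d$ hold the keys that started in that class, in sorted order.
\end{proposition}

\section{Bounds on thermodynamic costs for distinct inputs}\label{sec:main}

Let $\dist$ be the distribution of $n$ keys drawn from $D$ uniformly without replacement. We first outline the argument. The output of layer $d$ depends only on the keys' positions in the two sorted lists modulo $d$. Which wire of its gate a key arrives on depends on its position modulo $2d$. We pair up inputs so that the positions of most keys change by $\pm d$ and the others do not change. Most gates then have the same output on the two inputs but receive their keys in opposite orders, and \eqref{eq:pair} applies.

\paragraph{Notation and network properties.}
Fix a merge of size $m\ge4$ and a layer $d\le m/4$. Condition on the set of $m$ keys in the merge's block, and name these keys $1,\dots,m$ in increasing order. All bounds below hold for every such set, and hence also without the conditioning.

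The input to the merge is determined by the set $A$ of keys in the first half of the block, which is a uniformly random $(m/2)$-subset of $[m]$. Let $B=[m]\setminus A$. The \emph{index} of a key is the number of smaller keys in its own set, $A$ or $B$. A key of index $j$ enters the merge on wire $j$ or $j+m/2$. Since $m/2$ and all gaps before layer $d$ are multiples of $2d$, we have the following, using Proposition~\ref{prop:batcher} for (ii).
\begin{itemize}
\item[(i)] Just before layer $d$, a key of index $j$ is on a wire congruent to $j$ modulo $2d$.
\item[(ii)] The contents of all wires just after layer $d$ are determined by the keys' indices modulo $d$.
\end{itemize}
Encode $A$ by the walk
\[
h(k)=|A\cap[k]|-|B\cap[k]|,\qquad 0\le k\le m,
\]
which takes steps $\pm1$ and starts and ends at $0$.

\begin{definition}
If $h$ visits height $d$, let $u$ and $v$ be the times of its first and last visits, and define the \emph{window} $W=\{u+1,\dots,v\}$. Otherwise let $W=\emptyset$. The \emph{reflection} $A^*$ of $A$ is obtained by moving every key in $W$ to the other set, that is, $A^*=A\mathbin{\triangle}W$.
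\end{definition}

\begin{lemma}\label{lem:reflect}
The map $A\mapsto A^*$ is an involution on the $(m/2)$-subsets of $[m]$, and it preserves the window. It changes the index of each key in $W$ by $\pm d$ and leaves all other indices unchanged.
\end{lemma}
\begin{proof}
We may assume that $h$ visits $d$. Since $h(u)=h(v)=d$, the walk $h^*$ of $A^*$ equals $2d-h$ on $[u,v]$ and equals $h$ elsewhere. So $h^*$ ends at $0$ and visits $d$ at the same times as $h$. This proves the first sentence.

The index of a key $x$ is $\frac12(x-1+h(x-1))$ if $x\in A$, and $\frac12(x-1-h(x-1))$ if $x\in B$. If $x\notin W$, then neither its set nor $h(x-1)$ changes. If $x\in W$, then it changes set and $h(x-1)$ becomes $2d-h(x-1)$. Its index therefore falls by $d$ if $x\in A$, and rises by $d$ if $x\in B$.
\end{proof}

For example, take $m=8$, $d=2$, and $A=\{1,2,3,6\}$. Then $W=\{3,4,5,6\}$ and $A^*=\{1,2,4,5\}$. The two gates of layer $2$ receive $(3,4)$ and $(6,5)$ under $A$, and they receive $(4,3)$ and $(5,6)$ under $A^*$.

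\begin{lemma}\label{lem:layer}
For any valid heat functions, layer $d$ releases at least $\frac12\E|W|-d$ expected heat.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reflect} and (ii), each gate of the layer has the same output under $A$ and $A^*$, so it receives the same two keys. Suppose one of them lies in $W$. By Lemma~\ref{lem:reflect} and (i), that key arrives on different wires under $A$ and $A^*$. So the gate receives its keys in opposite orders, and by \eqref{eq:pair} its heats under $A$ and $A^*$ sum to at least $2$.

Only $2d$ keys bypass the layer, so at least $(|W|-2d)/2$ gates receive a key from $W$. The heats of the whole layer under $A$ and $A^*$ therefore sum to at least $|W|-2d$. Now take expectations, noting that $A^*$ has the same distribution as $A$.
\end{proof}

It remains to see that the window is long when $d$ is small compared with $\sqrt m$.

\begin{lemma}\label{lem:window}
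$\E|W|\ge m-12d\sqrt m$.
\end{lemma}
\begin{proof}
If $h(k)>d$, then the walk visits $d$ both before and after time $k$, so $k\in W$. The same holds if $h^*(k)>d$. These two cases are exclusive, because $h+h^*=2d$ on $W$. Since $h$, $h^*$, and $-h$ have the same distribution,
\[
\E|W|\ \ge\ \sum_{k=1}^{m-1}\Pr\bigl[\,|h(k)|>d\,\bigr].
\]
The standard bounds $\binom kj\le 2^k/\sqrt k$ and $\binom m{m/2}\ge 2^m/\sqrt{2m}$ give, for every $j$,
\[
\Pr\bigl[\,|A\cap[k]|=j\,\bigr]=\binom kj\binom{m-k}{m/2-j}\bigg/\binom m{m/2}\ \le\ \sqrt{\frac{2m}{k(m-k)}}.
\]
At most $d+1\le2d$ values of $j$ give $|h(k)|\le d$. Also
$\sum_{k=1}^{m-1}(k(m-k))^{-1/2}\le2\sum_{k=1}^{m/2}(km/2)^{-1/2}\le4$.
Hence $\E|W|\ge m-1-8d\sqrt{2m}\ge m-12d\sqrt m$.
\end{proof}

\paragraph{Thermodynamic bounds.}
We now add up the layers.

\begin{theorem}\label{thm:main}
On input distribution $\dist$, for any valid heat functions, Batcher's odd-even mergesort releases at least
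\[
\tfrac18\,n\log^2n-14\,n\log n
\]
expected heat. With optimal heat functions, it releases $\Theta(n\log^2n)$ expected heat.
\end{theorem}
\begin{proof}
Consider a merge of size $m\ge4$. There are at least $\frac12\log m$ powers of two $d<\sqrt m$. Their sum is less than $2\sqrt m$, and each of them is at most $m/4$. By Lemmas~\ref{lem:layer} and~\ref{lem:window}, each such layer releases at least $m/2-7d\sqrt m$ expected heat. So the merge releases at least $\frac14m\log m-14m$, a bound that holds trivially for $m=2$ as well. Summing over the $n/m$ merges of each size $m=2^j$ gives at least
\[
n\sum_{j=1}^{\log n}\Bigl(\frac j4-14\Bigr)\ \ge\ \tfrac18\,n\log^2n-14\,n\log n.
\]
For the upper bound, give each of the $O(n\log^2n)$ gates the heat function $Q=1$.
\end{proof}

\begin{corollary}\label{cor:ep}
On input distribution $\dist$, Batcher's odd-even mergesort has $\EP\ge\frac18n\log^2n-15n\log n$ for any valid heat functions. With optimal heat functions, $\EP=\Theta(n\log^2n)$.
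\end{corollary}
\begin{proof}
Each output has $n!$ equally likely preimages, so the drop in entropy is $\log n!\le n\log n$.
\end{proof}

These proofs apply unchanged to any exchangeable distribution on lists of distinct keys.

\section{Layers with predictable inputs}\label{sec:predictable}

When $d$ is much larger than $\sqrt m$, we can predict the order in which each gate receives its keys, and choose heat functions to match. For $0<\varepsilon<1$ define
\[
Q_\varepsilon(x,y)=\begin{cases}0&x=y\\ \log\frac1{1-\varepsilon}&x<y\\ \log\frac1\varepsilon&x>y.\end{cases}
\]
This function is valid. Indeed, given an output with unequal keys, if the input had $x>y$ with probability $p$, then by Gibbs' inequality its entropy is at most $p\log\frac1\varepsilon+(1-p)\log\frac1{1-\varepsilon}$.

Let $a_0\le\dots\le a_{m/2-1}$ and $b_0\le\dots\le b_{m/2-1}$ be the halves entering a merge, with ties now allowed. Call this input \emph{$d$-balanced} if $a_j\le b_{j+d}$ and $b_j\le a_{j+d}$ for all $0\le j<m/2-d$.

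\begin{lemma}\label{lem:predict}
Let $d\le m/4$ and $0<\varepsilon\le1/2$. We can assign $Q_\varepsilon$ or $Q_{1-\varepsilon}$ to each gate of layer $d$ so that every gate releases at most $2\varepsilon$ heat on $d$-balanced inputs, and at most $\log(1/\varepsilon)$ heat on all inputs.
\end{lemma}
\begin{proof}
Consider the gate $(i,i+d)$, where $i=r+(2t+1)d$ and $0\le r<d$. Let $P_q$ be the pair of keys $a_{r+qd},b_{r+qd}$. On a $d$-balanced input, each key of $P_q$ is at most each key of $P_{q+1}$. By Proposition~\ref{prop:batcher}, just before layer $d$ the wires congruent to $r$ modulo $2d$ hold $P_0,P_2,\dots$ in order, and those congruent to $r+d$ hold $P_1,P_3,\dots$ in order.

The gate's input $(x,y)$ consists of entry $t$ of the second list and entry $t+1$ of the first, counting from $0$. For odd $t$ we get $x\in P_t$ and $y\in P_{t+1}$, so $x\le y$, and we assign $Q_\varepsilon$. For even $t$ we get $x\in P_{t+1}$ and $y\in P_t$, so $x\ge y$, and we assign $Q_{1-\varepsilon}$. In both cases the heat is at most $\log\frac1{1-\varepsilon}\le2\varepsilon$. Neither function ever exceeds $\log(1/\varepsilon)$.
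\end{proof}

\subsection{The leading constant}

\begin{theorem}\label{thm:sharp}
On input distribution $\dist$, with optimal heat functions, the expected heat and the circuit entropy production of Batcher's odd-even mergesort are both $\frac18n\log^2n\pm O(n\log n)$.
\end{theorem}
\begin{proof}
By Section~\ref{sec:main} it suffices to bound the heat from above. Consider a merge of size $m$ and a layer with $2\sqrt m\le d\le m/4$. If $a_j>b_{j+d}$, then the walk $h$ is below $-d$ at the key $b_{j+d}$. So by symmetry, an input that is not $d$-balanced has a walk that visits $d$ or $-d$. By the reflection principle, exactly $\binom m{m/2+d}$ walks visit $d$. The input is therefore unbalanced with probability at most
\[
2\binom m{m/2+d}\bigg/\binom m{m/2}=2\prod_{j=1}^d\Bigl(1-\frac{2j-1}{m/2+j}\Bigr)\le 2e^{-d^2/m}=:\varepsilon_d<\tfrac12.
\]
Apply Lemma~\ref{lem:predict} with $\varepsilon=\varepsilon_d$. Each gate releases at most $2\varepsilon_d+\varepsilon_d\log(1/\varepsilon_d)=O(e^{-d^2/(2m)})$ expected heat. Summed over all these layers, this is $O(m)$.

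Use $Q=1$ in the remaining $\frac12\log m+O(1)$ layers, each of which has at most $m/2$ gates. The merge then releases at most $\frac14m\log m+O(m)$ expected heat, and we sum over merges as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Binary inputs}

\begin{theorem}[\cite{CDKSW26}]\label{thm:bits}
On uniform inputs from $\{0,1\}^n$, Batcher's odd-even mergesort can be made to release $O(n)$ expected heat using at most $2\log n+1$ distinct heat functions. For $n\ge4$ and any valid heat functions, it has $\EP\ge n/32$.
\end{theorem}
\begin{proof}
In a merge of size $m$, let $Z$ be the difference between the numbers of zeros in the two halves, so that $\E[Z^2]=m/4$. The input is $d$-balanced whenever $|Z|\le d$. The functions $Q_\varepsilon$ charge only gates with unequal inputs. Layer $m/2$ has $|Z|$ such gates. A layer $d\le m/4$ has at most $d$, because it leaves each residue class modulo $d$ sorted, and so at most one gate per class outputs $(0,1)$.

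Use $Q_{1/2}$ in layer $m/2$ and in the layers $d\le m^{3/4}$, for $O(m^{3/4})$ expected heat in total. In every other layer apply Lemma~\ref{lem:predict} with $\varepsilon=1/m$. By Chebyshev's inequality such a layer releases at most
\[
d\Bigl(\frac2m+\frac m{4d^2}\log m\Bigr)=O(m^{1/4}\log m)
\]
expected heat. So the merge releases $O(m^{3/4})$, and the network releases $\sum_m (n/m)\,O(m^{3/4})=O(n)$. Apart from $Q_{1/2}$, we used two heat functions for each $m$.

For the lower bound, run the gates one at a time. Let $\Delta_g$ be the drop in the joint entropy of all wires at gate $g$. This is the entropy of the input of $g$ given all wires after $g$, so by validity it is at most the expected heat of $g$. Hence $\EP$ is a sum of nonnegative terms, one for each gate, namely its expected heat minus $\Delta_g$.

Now let $g$ be the gate $(0,2)$, executed first, in one of the $n/4$ merges of size $4$. The two halves are independently $00$, $01$, $11$ with probabilities $\frac14,\frac12,\frac14$. So $g$ receives each of $(0,1)$ and $(1,0)$ with probability $\frac3{16}$, and by \eqref{eq:pair} it releases at least $\frac38$ expected heat. The wires after $g$ determine its input unless the halves are $01$ and $11$ in some order, which has probability $\frac14$. Thus $\Delta_g\le\frac14$, and each of these gates contributes at least $\frac18$ to $\EP$.
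\end{proof}

\section{Conclusion}

The heat of an odd-even merge of size $m$ on random distinct keys has a simple description. Layers with gap well below $\sqrt m$ must release almost one bit per gate, and layers with gap well above $\sqrt m$ need release almost nothing. The lower bound comes from one symmetry of the input, which the gates' outputs cannot detect.

Two questions remain. What is the coefficient of $n\log n$ in Theorem~\ref{thm:sharp}? It depends on the layers with $d$ comparable to $\sqrt m$, where our two bounds do not meet. And do other networks, such as bitonic sort, admit similar involutions that determine their entropy production?

\begin{thebibliography}{CDKSW26}

\bibitem[Bat68]{Bat68}
K.~E. Batcher. Sorting networks and their applications. In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem[CDKSW26]{CDKSW26}
A.~Condon, D.~Doty, N.~Kornerup, D.~Soloveichik, and D.~Wolpert. The thermodynamic complexity of circuits. arXiv:2610.33193, 2026.

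\bibitem[Fel68]{Fel68}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~1. Wiley, third edition, 1968.

\bibitem[FR80]{FR80}
P.~Flajolet and L.~Ramshaw. A note on Gray code and odd-even merge. \emph{SIAM Journal on Computing}, 9(1):142--158, 1980.

\bibitem[Knu98]{Knu98}
D.~E. Knuth. \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}. Addison-Wesley, second edition, 1998.

\bibitem[Lan61]{Lan61}
R.~Landauer. Irreversibility and heat generation in the computing process. \emph{IBM Journal of Research and Development}, 5(3):183--191, 1961.

\bibitem[R\"ub95]{Rub95}
C.~R\"ub. On the average running time of odd-even merge sort. In \emph{STACS 95}. Springer, 1995.

\bibitem[R\"ub97]{Rub97}
C.~R\"ub. On Batcher's merge sorts as parallel sorting algorithms. Technical Report MPI-I-97-1-012, Max-Planck-Institut f\"ur Informatik, 1997.

\bibitem[Sed78]{Sed78}
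R.~Sedgewick. Data movement in odd-even merging. \emph{SIAM Journal on Computing}, 7(3):239--272, 1978.

\bibitem[WK20]{WK20}
D.~H. Wolpert and A.~Kolchinsky. Thermodynamics of computing with circuits. \emph{New Journal of Physics}, 22:063047, 2020.

\end{thebibliography}

\appendix
\section{Basic lemmas}\label{sec:basic}

For completeness we include the textbook correctness argument for the merge; see~\cite{Bat68,Knu98}.

\begin{proof}[Proof of Proposition~\ref{prop:batcher}]
All gaps up to and including layer $d$ are multiples of $d$, so keys stay in their classes modulo $d$. We prove that each class is sorted by induction over the layers. The case $d=m/2$ is immediate.

Let $d\le m/4$, and number the wires of one class $0,1,2,\dots$ in order. Layer $d$ compares the wires numbered $2t+1$ and $2t+2$. Fix a threshold and call the keys below it \emph{small}. The class started as two sorted lists of even length, containing $p$ and $q$ small keys, say. So just before layer $d$, its even-numbered wires hold $\lceil p/2\rceil+\lceil q/2\rceil$ small keys and its odd-numbered wires hold $\lfloor p/2\rfloor+\lfloor q/2\rfloor$. By induction both subsequences are sorted.

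If the two counts differ by $0$ or $1$, the small keys already form a prefix of the class, and comparators preserve this. Otherwise the counts are $t+2$ and $t$ for some $t$, and the small keys occupy wires $0,\dots,2t$ and $2t+2$. The gate on wires $2t+1$ and $2t+2$ then makes them a prefix. Since the threshold was arbitrary, the class is sorted.
\end{proof}

\end{document}
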